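\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
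\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}(2)}

\title{\large Domestic finite group schemes and their indecomposable modules\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite group schemes of domestic representation type over an algebraically closed field of characteristic $2$ and list the indecomposable modules of their principal blocks. The proof combines a restriction on the quadratic relations of a domestic algebra, actions on the projective line, and a bound for nullcones of simple Lie algebras. We also show that, in any characteristic, every block of a domestic group scheme has radical cube zero or is Morita equivalent to the principal $2$-block of $A_5$. Hence all indecomposable modules are obtained from representations of Dynkin and Euclidean quivers.
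\end{abstract}

\section*{Introduction}

Algebras over an algebraically closed field $k$ are divided into those of finite, tame and wild representation type. Tameness alone does not put a list of the indecomposable modules within reach, so one looks first at the \emph{domestic} algebras. These are the representation-infinite algebras for which finitely many one-parameter families account for almost all indecomposable modules in every dimension. A finite group scheme $\G$ is called domestic when its group algebra $k\G=k[\G]^*$ is.

Let $p>0$ be the characteristic of $k$, let $\cB_0(\G)$ be the principal block, and let $\G_{lr}$ be the largest linearly reductive normal subgroup scheme of $\G$. For $p>2$, Farnsteiner \cite{Fa12} proved that $\cB_0(\G)$ is domestic exactly when $\G/\G_{lr}$ is an amalgamated polyhedral group scheme. Kirchhoff listed the indecomposable modules of these group schemes in \cite{Ki1} and described their Auslander-Reiten components in \cite{Ki2}. This settles the principal blocks in odd characteristic.

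It leaves out the other blocks, and it leaves out $p=2$, the only characteristic in which domestic finite groups exist. For $p=2$ the modules are known for finite groups with Klein four Sylow $2$-subgroups \cite{Ba,HR,Er}. Andruskiewitsch, Bagio, Della Flora and Fl\^ores \cite{ABDF} determined the modules of a further example, a restricted Lie algebra $\fm$ of dimension $5$. To our knowledge the domestic group schemes of characteristic $2$ have not been classified.

The aim of this paper is to remove both restrictions. For $p=2$ we prove that $\G$ is domestic if and only if $\G/\G_{lr}$ belongs to one of the following classes.
\begin{enumerate}[(I)]
\item The groups $\cU\rtimes\cD$, where $\cU$ is $\alpha_2\times\alpha_2$, $\alpha_4$, $\alpha_2\times\Z/2$ or $\Z/2\times\Z/2$, and $\cD$ is a finite diagonalizable group scheme acting faithfully on $\cU$.
\item The groups $\cM_{(n)}$, $n\ge1$, of order $32n$, defined in section \ref{sec:M}. They are extensions of $\mu_n$ by the group of height one with Lie algebra $\fm$.
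\item The finite groups with Klein four Sylow $2$-subgroups and no non-trivial normal subgroup of odd order.
\end{enumerate}
We list the indecomposable modules of (I) and (II) explicitly, and class (III) reduces to (I) by classical results. For arbitrary $p$ we reduce every block of a domestic group scheme to Dynkin and Euclidean quivers. Tame group schemes that are not domestic are not treated.

In section \ref{sec:quad} we show that a domestic algebra cannot have too few quadratic relations. This is our basic obstruction. Section \ref{sec:normal} contains some Clifford theory and a construction of modules from Kronecker modules. In section \ref{sec:line} we apply the obstruction to sheaves on the projective line, and conclude that certain subgroups of $GL(2)$ must be diagonalizable. Section \ref{sec:M} introduces class (II). No classification of simple Lie algebras is available for $p=2$, so in section \ref{sec:lie} we determine directly those with a nullcone of dimension at most $2$. The group schemes are classified in section \ref{sec:structure}, and their modules in section \ref{sec:modules}.

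Throughout, $k$ is algebraically closed of characteristic $p>0$, with $p=2$ in sections \ref{sec:line}--\ref{sec:structure}. Algebras and modules are finite-dimensional unless we say otherwise. The category of all $A$-modules, of any dimension, is denoted by $\Mod A$.

\section{Domestic algebras and quadratic relations}\label{sec:quad}

We call an algebra $A$ \emph{at most domestic} if there are finitely many $(A,k[t])$-bimodules $Q_i$, free of finite rank over $k[t]$, such that in each dimension almost all indecomposable modules have the form $Q_i\otimes_{k[t]}k[t]/(t-c)^j$. This includes finite representation type. The property is Morita invariant and passes to factor algebras.

An object of $\Mod A$ is \emph{endofinite} if it has finite length over its endomorphism ring. It is \emph{generic} if it is also indecomposable and infinite-dimensional. By Crawley-Boevey \cite[4.4, 5.7]{CB1}, $A$ is at most domestic if and only if it has only finitely many generic modules up to isomorphism. An endofinite module is a direct sum of copies of finitely many endofinite modules with local endomorphism rings \cite[\S4]{CB2}. This gives the following variant of the ascent and descent results of \cite{Fa12}.

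\begin{lem}\label{transfer}
Let $A$ be at most domestic, and let $F:\Mod C\to\Mod A$ be given by tensoring with a finite-dimensional bimodule. Then $C$ is at most domestic in each of the following cases.
\begin{enumerate}[(a)]
\item $F$ is exact and faithful, preserves indecomposability, and $FX\cong FX'$ implies $X\cong X'$.
\item There is a functor $F':\Mod A\to\Mod C$ of the same kind such that every $X$ is a direct summand of $F'FX$.
\end{enumerate}
\end{lem}
\begin{proof}
Such functors preserve endofiniteness. In case (a), $F$ embeds the set of isomorphism classes of generic $C$-modules into that of $A$. In case (b), let $X$ be generic. By the Krull-Remak-Schmidt-Azumaya theorem, $X$ is a summand of $F'Y$ for an indecomposable summand $Y$ of $FX$. Then $Y$ is generic. There are finitely many such $Y$, and each $F'Y$ has finitely many indecomposable summands up to isomorphism.
\end{proof}

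The next proof refines the usual dimension count with the Tits form \cite{Bo} by using the non-symmetric Euler form. We write $\ell$ for composition length.

\begin{prop}\label{quadratic}
Let $A$ be at most domestic, with radical $J$ and indecomposable projective modules $P_1,\dots,P_n$.
\begin{enumerate}[(a)]
\item The quiver of $A$ has at most $2n$ arrows.
\item If exactly two arrows start and exactly two arrows end at each vertex, then $\sum_i\ell(J^2P_i/J^3P_i)<2n$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $A$ is basic and $J^3=0$. Then $A$ is graded by path length. Let $\tilde A$ be the algebra whose modules are the $\Z/4$-graded $A$-modules. Forgetting the grading and then applying $-\otimes_kk[\Z/4]$ sends a graded module to the sum of its four shifts. By \ref{transfer}(b), $\tilde A$ is at most domestic. So is its factor algebra $C$ whose modules are those vanishing in degree $3$.

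The quiver of $C$ has three layers of $n$ vertices. A minimal set of relations consists of $\rho$ relations from the first layer to the last, where $\rho$ is the number of paths of length two in the quiver of $A$, minus $\dim J^2$. The global dimension of $C$ is at most $2$. Hence its Euler form is
\[\langle d,d'\rangle=\sum_{v}d_vd'_v-\sum_{\text{arrows }v\to w}d_vd'_w+\sum_{\text{relations }v\to w}d_vd'_w .\]
By Krull's principal ideal theorem, each irreducible component of the variety of $C$-modules with dimension vector $d$ has dimension at least $\dim GL(d)-\langle d,d\rangle$.

\emph{Claim. The dimension vectors $d$ with $\langle d,d\rangle\le0$ lie in a finite union of subspaces on each of which the bilinear form vanishes identically.}

Take such a $d$ and a component $Z$. By \cite[1.1, 1.2]{CBS}, $Z$ is the closure of $Z_1\oplus\dots\oplus Z_s$ for components $Z_i$ with dimension vectors $d_i$. Here general modules $M_i\in Z_i$ are indecomposable and satisfy $\Ext^1(M_i,M_j)=0$ for $i\ne j$. Let $c_i$ be the codimension of a general orbit in $Z_i$. Tameness gives $c_i\le1$. A general orbit in $Z$ has codimension at most $\sum c_i$. With $M=\bigoplus M_i$ we obtain
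\[0\le-\langle d,d\rangle\le\dim Z-\dim GL(d)\le\sum_ic_i-\dim\End(M)\le s-s=0 .\]
Therefore $\langle d,d\rangle=0$, all $c_i=1$, $\End(M_i)=k$, and $\Hom(M_i,M_j)=0$ for $i\ne j$. For $i\ne j$ it follows that $\langle d_i,d_j\rangle=\dim\Ext^2(M_i,M_j)\ge0$. Also $\dim Z_i=\dim GL(d_i)$, so $\langle d_i,d_i\rangle\ge0$. These numbers add up to $\langle d,d\rangle=0$, so the form vanishes on the span of the $d_i$. Since $c_i=1$, each $d_i$ is a multiple of the rank vector of one of the finitely many parametrizing bimodules of $C$. The claim follows.

Let $d(a,c)$ have the constant entries $a$, $a+c$, $c$ on the three layers. The number $\langle d(1,0),d(1,0)\rangle$ equals $2n$ minus the number of arrows of $A$. By the claim it is not negative, which gives (a).

Suppose that (b) fails. Then $\rho=4n-\dim J^2\le2n$, and
\[\langle d(a,c),d(a,c)\rangle=(\rho-2n)ac\le0\qquad\text{for all }a,c\ge0 .\]
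Two non-proportional vectors $d(a,c)$ lie in the same subspace of the claim. So the form vanishes on the plane spanned by $d(1,0)$ and $d(0,1)$. But $\langle d(0,1),d(1,0)\rangle=n$.
\end{proof}

\section{Normal subgroup schemes and Kronecker modules}\label{sec:normal}

Let $\cx(\G)$ be the complexity of the trivial $\G$-module. For a restricted Lie algebra $\fg$, let $V_\fg=\{x\in\fg\mid x^{[p]}=0\}$ be its nullcone. We use the following facts freely.
\begin{itemize}
\item $\G$ is linearly reductive if and only if $\cx(\G)=0$, if and only if $\G$ contains neither $\alpha_p$ nor $\Z/p$. In that case $\G^0$ is diagonalizable and $p\nmid|\G(k)|$ \cite[IV, \S3, 3.6, 3.7]{DG}.
\item Complexity does not increase on passing to subgroups and is additive on direct products. Moreover $\dim V_{\Lie(\G)}\le\cx(\G)$ \cite{SFB}.
\item If $\cB_0(\G)$ is at most domestic, then so is the principal block of every factor group, and $\cx(\G)\le2$ \cite[3.1]{Fa07}. If $\cB_0(\G)$ is representation-finite, then $\cx(\G)\le1$.
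\end{itemize}

\begin{lem}[cf.\ {\cite[1.1]{Fa06}}]\label{lr}
The group $\G_{lr}$ is the kernel of the action of $\G$ on $\cB_0(\G)$, and $\cB_0(\G)\cong\cB_0(\G/\G_{lr})$. If $\cK$ is normal in $\G$, then so is $\cK_{lr}$.
\end{lem}
\begin{proof}
The normalized integral $e$ of $k\G_{lr}$ is a central idempotent of $k\G$, and $k\G e\cong k(\G/\G_{lr})$. As $e$ does not annihilate $k$, this algebra contains $\cB_0(\G)$. Conversely, $\cB_0(\G)$ is both trivial and projective over its kernel, so the kernel is linearly reductive.

Under conjugation, $\G^0$ fixes every central idempotent of $k\cK$, and $\G(k)$ fixes that of $\cB_0(\cK)$. Hence $\G$ normalizes the kernel of $\cB_0(\cK)$.
\end{proof}

\begin{lem}\label{layers}
Let $\cK$ be normal in $\G$ with diagonalizable factor group $\cD$. Suppose that each simple $\cK$-module $S$ extends to $\G$, and fix these extensions. Then the simple $\G$-modules are the $S\otimes k_\lambda$ with $\lambda\in X(\cD)$. The socle series and the radical series of a $\G$-module agree with those of its restriction to $\cK$. In particular, indecomposable projective modules restrict to indecomposable projective modules whose layers have the same lengths.
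\end{lem}
\begin{proof}
The $\cK$-socle of a $\G$-module $X$ is $\bigoplus_SS\otimes\Hom_\cK(S,X)$, which is a semisimple $\G$-submodule. This proves the statements on simple modules and socle series. The rest follows by duality.
\end{proof}

We call $\G$ \emph{trigonalizable} if all its simple modules are one-dimensional. Then $\G=\cU\rtimes\cD$ with $\cU$ unipotent and $\cD$ diagonalizable \cite[IV, \S2, 3.5]{DG}.

\begin{prop}\label{trig}
Let $p=2$, and let $\G=\cU\rtimes\cD$ be trigonalizable with $\cB_0(\G)$ at most domestic. Then either $k\cU$ is generated by one element, or $k\cU\cong k[x,y]/(x^2,y^2)$. In the second case $\cU$ is one of the four groups in \textup{(I)}.
\end{prop}
\begin{proof}
Let $J=\rad k\cU$ and $\delta=\dim J/J^2$. Twisting by characters permutes the simple $\G$-modules transitively. So, by \ref{layers}, $\delta$ arrows start and $\delta$ arrows end at each vertex of the quiver of $\cB_0(\G)$. Now \ref{quadratic} shows that either $\delta\le1$, or $\delta=2$ and $\dim J^2/J^3\le1$.

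Let $\delta=2$. The graded Hopf algebra $\bigoplus J^i/J^{i+1}$ is generated by two primitive elements $x,y$ of degree one. The elements $x^2$, $y^2$ and $xy+yx$ are primitive, and $xy$ is not. So $xy$ spans the component of degree two, and the three primitive elements vanish. Thus $J^3=0$ and $k\cU\cong k[x,y]/(x^2,y^2)$.

The Cartier dual of $\cU$ then corresponds to a two-dimensional abelian restricted Lie algebra. The Fitting decomposition of its semilinear $2$-map leaves four isomorphism classes, and these give the four groups in (I).
\end{proof}

Let $\cN$ be normal in $\G$, and let $W$ be a $\G/\cN$-module. A \emph{Kronecker module} is a triple $M=(M_0,M_1,\varphi)$ consisting of two $\G/\cN$-modules and an \emph{injective} homomorphism $\varphi:M_0\to W\otimes M_1$. We also regard $\varphi$ as a map $W^*\otimes M_0\to M_1$. Suppose we are given an exact sequence of $\G$-modules
\begin{equation}\label{Y}
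0\to S\to Y\to S'\otimes W\to0
\end{equation}
in which $S$ and $S'$ are simple over $\cN$, and $S$ is the $\cN$-socle of $Y$. We define $\Phi_Y(M)$ to be the preimage of $S'\otimes\varphi(M_0)$ in $Y\otimes M_1$. It is an extension of $S'\otimes M_0$ by $S\otimes M_1$, natural in $M$.

\begin{lem}\label{Phi}
The functor $\Phi_Y$ preserves indecomposability, and $\Phi_Y(M)\cong\Phi_Y(M')$ implies $M\cong M'$. This also holds for infinite-dimensional Kronecker modules.
\end{lem}
\begin{proof}
The $\cN$-socle of $\Phi_Y(M)$ is $S\otimes M_1$. A homomorphism $f:\Phi_Y(M)\to\Phi_Y(M')$ therefore induces maps $1\otimes f_1$ on the socles and $1\otimes f_0$ on the quotients, with $f_0$ and $f_1$ being $\G/\cN$-linear.

The connecting map $\partial:W\to\Ext^1_\cN(S',S)$ of \eqref{Y} is injective, because $S$ is the $\cN$-socle of $Y$. The connecting map $M_0\to\Ext^1_\cN(S',S)\otimes M_1$ of $\Phi_Y(M)$ is $(\partial\otimes1)\varphi$. By naturality, $(f_0,f_1)$ is a morphism $M\to M'$.

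The assignment $f\mapsto(f_0,f_1)$ respects composition and identities, so it sends isomorphisms to isomorphisms. On $\End\Phi_Y(M)$ its kernel has square zero. Hence $\End\Phi_Y(M)$ has no non-trivial idempotent if $\End M$ has none.
\end{proof}

\section{Actions on the projective line and their stabilizers}\label{sec:line}

From now until the end of section \ref{sec:structure} we assume $p=2$. The next result is in the spirit of Drozd's description of tame orders \cite{Dr}, but does not depend on it.

\begin{prop}\label{line}
Let $0\to S\to Y\to W\to0$ be an exact sequence of $\G$-modules with $\dim W=2$, and let $\cC$ be the kernel of the action on $W$. Suppose that $S$ is simple over $\cC$ and is the $\cC$-socle of $Y$. If $\cB_0(\G)$ is at most domestic, then $\cL=\G/\cC$ is diagonalizable.
\end{prop}
\begin{proof}
A linearly reductive subgroup $\cL\subseteq GL(W)$ is diagonalizable. Indeed, if $\cL^0$ is not scalar, then the odd order group $\cL(k)$ preserves its two weight lines. If $\cL^0$ is scalar, we use that $\cL(k)$ has no simple module of dimension $2$. Further, every subgroup $\alpha_2$ or $\Z/2$ of $\cL$ fixes a point of $\mathbb P(W)$. So it suffices to show that the scheme-theoretic stabilizer $\cL_x$ of each point $x\in\mathbb P(W)$ is linearly reductive.

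\emph{The completed algebra.} Let $Z\cong\cL/\cL_x$ be the orbit of $x$, with ideal sheaf $I$. The completion $\hat\cO$ of $\mathbb P(W)$ along $Z$ is a finite product of complete discrete valuation rings. The smash product $\Lambda=\hat\cO\#k\cL$ is an infinite-dimensional semiperfect ring, free of finite rank over $\hat\cO$. Its radical $J$ contains $I\Lambda$, and $\bigcap J^i=0$. The $\Lambda/I\Lambda$-modules are the equivariant sheaves on $Z$. Taking the fibre at $x$ identifies them with the $\cL_x$-modules.

The group $\cL_x$ lies in a Borel subgroup of $GL(W)$, and its simple modules are restrictions of characters of that Borel subgroup. These characters are the fibres of the $GL(W)$-equivariant line bundles. So twisting by line bundles permutes the simple $\Lambda$-modules transitively. Consequently all indecomposable projective $\Lambda$-modules $P$ have the same rank over $\hat\cO$, and the numbers
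\[\delta=\ell(JP/J^2P),\qquad\varepsilon=\ell(J^2P/J^3P)\]
do not depend on $P$. They are positive, since $P$ is infinite-dimensional. By transitivity, $\delta$ arrows also end at each vertex of the quiver of $\Lambda$.

\emph{Comparison with $\cB_0(\G)$.} Let $A$ be the block of $\Lambda/J^3$ containing the simple module $\cO_Z$. An object $\mathcal F$ of $\Mod A$ is an equivariant sheaf supported at $Z$. It gives the pair $(H^0(\mathcal F),H^0(\mathcal F(1)))$, on which $W^*$ acts by multiplication. Choose a basis $u,v$ of $W^*$ such that $u$ has no zero on $Z$. Then $u$ acts bijectively, so the pair is a Kronecker module. The coordinate $v/u$ recovers the structure of $\mathcal F$ as a sheaf, so this functor is fully faithful.

Its composite $F$ with $\Phi_Y$ is exact, commutes with direct sums and preserves finite dimension. By \ref{Phi} it has the properties in \ref{transfer}(a). As $A$ is connected and $F$ is exact and preserves indecomposability, the image of $F$ lies in a single block. This is $\cB_0(\G)$, because the constant functions give a trivial composition factor of $F(\cO_Z)$. Hence $A$ is at most domestic. By \ref{quadratic}, either $\delta=1$, or $\delta=2$ and $\varepsilon=1$.

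\emph{The case $\varepsilon=1$.} Here $J^3P$ is the only maximal submodule of $J^2P$. Choose $a\in JP$ with $Ja\not\subseteq J^3P$ and $a=ea$ for a primitive idempotent $e$. Then $Ja=J^2P$, so $\Lambda a$ has finite codimension in $P$. The surjection $\Lambda e\to\Lambda a$ is therefore a map between torsion-free $\hat\cO$-modules of equal rank, hence bijective. Thus $Je\cong J^2P$ has a simple top. So $\delta=1$ in every case.

\emph{Conclusion.} Since $\delta=1$, induction shows that every $J^iP$ has a simple top. So every non-zero submodule of $P$ is some $J^iP$ and has finite codimension. The infinite-dimensional $\Lambda$-module $\hat\cO$ has the simple top $\cO_Z$, so its projective cover $P\to\hat\cO$ is bijective. Hence $\cO_Z$ is projective over $\Lambda/I\Lambda$. This says that $k$ is a projective $\cL_x$-module, so $\cL_x$ is linearly reductive.
\end{proof}

\section{The group schemes $\cM_{(n)}$}\label{sec:M}

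Let $\fs$ be $k^3$ with the vector product. It is the only simple Lie algebra of dimension $3$ (see \cite[\S2.1]{ABDF}). The identity $gu\times gv=\det(g)(g^T)^{-1}(u\times v)$ shows that its automorphism group scheme is
\[\cM=\{g\in SL(3)\mid g^Tg=1\}.\]
This group scheme is not reduced. Its Lie algebra $\fm=\Der\fs$ consists of the symmetric matrices of trace zero and has dimension $5$. The ideal $\ad\fs\cong\fs$ consists of those with zero diagonal.

The squares of the elements of $\fs$ span $\fm$ modulo $\fs$, and $\fs$ has trivial centralizer. So $\fs$ is the only minimal ideal of $\fm$, and $\fm$ has no proper non-zero restricted ideal. In particular the Frobenius kernel $\cM_1$ is simple and has no non-trivial characters. The standard bilinear form gives $\fs\cong\fs^*$ as $\cM$-modules.

Identify $W=\fm/\fs$ with the vectors of coordinate sum zero, by taking diagonals. Then $g\in\cM$ acts on $W$ through the matrix $(g_{ij}^2)$. This matrix has determinant $1$ and fixes $(1,1,1)$, and $k^3=k(1,1,1)\oplus W$ is an orthogonal decomposition. So the action is a homomorphism $\cM\to SL(W)$ with kernel $\cM_1$. The form is alternating and non-degenerate on $W$, so $\cM$ contains a copy of $SL(W)$. On this copy the homomorphism is the Frobenius morphism. Therefore
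\[\cM/\cM_1\cong SL(2),\qquad \dim V_\fm\ge\dim V_{\fsl}=2 .\]
We define $\cM_{(n)}\subseteq\cM$ as the preimage of the diagonal subgroup $\mu_n\subseteq SL(2)$. It has order $32n$. Every finite diagonalizable subgroup of $SL(2)$ is conjugate to some $\mu_n$.

The following result is contained in \cite[\S3]{ABDF}. We include a short proof.

\begin{lem}\label{um}
The simple $\cM_1$-modules are $k$ and $\fs$. Their projective covers have the radical layers $k,\ \fs\oplus\fs,\ k$ and $\fs,\ k\oplus k,\ \fs$. Moreover $\Ext^1_{\cM_1}(k,\fs)\cong W\cong\Ext^1_{\cM_1}(\fs,k)$ as $\cM$-modules.
\end{lem}
\begin{proof}
Since $\mathfrak{gl}(2)$ is solvable, non-trivial simple modules have dimension at least $3$. The module $\fm$ has socle $\fs$, so $W$ embeds in $\Ext^1(k,\fs)\cong\Ext^1(\fs,k)$. The socle of the projective cover $P(k)$ is one-dimensional, hence trivial. So the socle of $P(\fs)$ is non-trivial. We obtain $\dim P(k)\ge1+6+1$ and $\dim P(\fs)\ge3+2+3$. Now
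\[32=\dim k\cM_1\ge\dim P(k)+3\dim P(\fs)\ge32\]
forces equality everywhere.
\end{proof}

\begin{lem}\label{central}
Let $\cN\subseteq\cK$ be normal subgroups of $\G$ with $\cN\cong\alpha_2$, $\cK/\cN\cong\cM_1$ and $\G/\cK$ diagonalizable. Suppose that $\fs$ extends to a $\G$-module. Then $\cB_0(\G)$ is not at most domestic.
\end{lem}
\begin{proof}
Suppose that it is. By \ref{layers} and \ref{um}, two arrows start and two arrows end at each vertex of the quiver of $k(\G/\cN)$. This quiver is contained in that of $k\G$ and has the same vertices. By \ref{quadratic}(a), the block $\cB_0(\G)$ has no further arrows. It contains simple modules restricting to $k$ and to $\fs$. So, by \ref{layers}, $k\cK$ has the same quiver as $k\cM_1$.

As $\cM_1$ has no characters, $\cN$ is central in $\cK$. Write $k\cN=k[z]/(z^2)$, and let $B$ be the basic algebra of $k\cK$, with radical $J$. Then $\bar B=B/zB$ is the basic algebra of $k\cM_1$, and $z\in J^2$. Since $k\cK$ is free over $k\cN$, we have $zB\cong\bar B$.

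We claim that $J^3\subseteq zJ$. Let $cba$ be a path of length three. The paths of length two at a vertex span a one-dimensional subspace of $\bar B$. So there is a non-zero combination $b'$ of the arrows parallel to $b$ with $cb'=0$ in $\bar B$. As $b'$ is not in the socle, there is an arrow $a'$ with $b'a'\ne0$ in $\bar B$. Then $ba=\lambda b'a'$ in $\bar B$ for some $\lambda\in k$, and in $B$ we get
\[cba=c(ba-\lambda b'a')+\lambda(cb')a'\in zJ .\]

For an indecomposable projective $B$-module $P$, both $J^2P/zP$ and $zP/zJP$ are simple. So $\ell(J^2P/J^3P)\ge2$. By \ref{layers} the same holds for the indecomposable projective $\G$-modules. This contradicts \ref{quadratic}(b).
\end{proof}

\section{Simple Lie algebras with small nullcone}\label{sec:lie}

We need three results from the literature.
\begin{itemize}
\item In characteristic $2$, a simple Lie algebra of dimension at most $6$ has dimension $3$ (Strade \cite[Theorem 2.2]{St}).
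\item In characteristic $2$, a simple Lie algebra has absolute toral rank at least $2$ (Skryabin \cite{Sk}).
\item The variety of $p$-nilpotent elements of a restricted Lie algebra $\fg$ has dimension $\dim\fg-\mu$, where $\mu$ is the maximal dimension of a torus (Premet \cite[Theorem 4.2]{Pr}).
\end{itemize}

\begin{prop}\label{lie}
Let $\fl$ be a simple Lie algebra, and let $\fg\subseteq\Der\fl$ be the restricted subalgebra generated by $\ad\fl$. If $\dim V_\fg\le2$, then $\fl\cong\fs$.
\end{prop}
\begin{proof}
Suppose not, so that $\dim\fl\ge7$. Let $\ft\subseteq\fg$ be a torus of maximal dimension $\mu\ge2$, with centralizer $\fh$. The root spaces $\fg_\alpha$, $\alpha\ne0$, lie in $[\fg,\fg]=\fl$. Put $r=\dim\fg-\dim\fh$ and $n=\dim\fg-\mu$, so that $r\le n$.

Let $q(x)=x^{[2]}$. The set of points at which the fibre of $q$ has local dimension at least $3$ is closed and stable under scalars. It does not contain $0$, so it is empty. Let $e$ be minimal such that $q^e$ annihilates all $2$-nilpotent elements. These elements form the fibre of $q^e$ over $0$, so Premet's theorem gives
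\begin{equation}\label{e1}
n\le2e .
\end{equation}

Choose a $2$-nilpotent $x$ with $q^{e-1}(x)\ne0$. Then $x,q(x),\dots,q^{e-1}(x)$ are linearly independent and commute with $x$. Moreover $\ad x$ has a Jordan block of size greater than $2^{e-1}$ on $\fl$. Hence
\begin{equation}\label{e2}
\dim\fl>2^{e-1},\qquad\dim\fg\ge2^{e-1}+e .
\end{equation}
A general element of $\ft$ has centralizer $\fh$. So a general $y\in\fg$ has a centralizer of dimension at most $\dim\fh$, and $y,q(y),\dots,q^{\dim\fh}(y)$ are linearly dependent. This condition is closed, so it also holds for $x$. Thus
\begin{equation}\label{e3}
e\le\dim\fh .
\end{equation}

Let $t\in\ft$ be a non-zero toral element, and let $\fl_1$ be its $1$-eigenspace on $\fl$. Then $\fl_1+[\fl_1,\fl_1]$ is a non-zero ideal. As $\dim\fl\ge7>3+\binom32$, we have $\dim\fl_1\ge4$. Evaluating the roots, with multiplicities, on the toral elements therefore gives a binary linear code of length $r$, dimension $\mu$ and minimum weight at least $4$. By the Griesmer bound, such a code of dimension $\mu\ge2$ satisfies
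\begin{equation}\label{e4}
r\ge\mu+4 .
\end{equation}

Now \eqref{e1} and \eqref{e4} give $e\ge3$ and $\dim\fg=n+\mu\le4e-4$. By \eqref{e2}, $e$ is $3$ or $4$.

If $e=3$, then $\mu=2$ and $r=n=6$. So $\dim\fh=2$, which contradicts \eqref{e3}.

If $e=4$, then $\mu=4$ and $r=n=8$. If some $\fg_\alpha$ had dimension at least $2$, the toral elements in $\ker\alpha$ would give a code of dimension $3$, length at most $6$ and minimum weight at least $4$. This violates the Griesmer bound. So $[\fg_\alpha,\fg_\alpha]=0$ for all $\alpha\ne0$, and $\bigoplus_{\alpha\ne0}\fg_\alpha$ is an ideal of $\fl$. Hence $\dim\fl=8$, which contradicts \eqref{e2}.
\end{proof}

\section{The structure of domestic group schemes in characteristic $2$}\label{sec:structure}

\begin{thm}\label{structure}
Let $p=2$, and let $\G$ be a finite group scheme with $\G_{lr}=1$ and $\cB_0(\G)$ at most domestic. Then $\G$ belongs to one of the classes \textup{(I)--(III)}, or $\G=\cU\rtimes\cD$ is trigonalizable with $k\cU$ generated by one element.
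\end{thm}
\begin{proof}
If $\G=\cU\rtimes\cD$ is trigonalizable, then $\G_{lr}=1$ forces $\cD$ to act faithfully, and \ref{trig} applies. So it suffices to show that $\G$ is trigonalizable or belongs to (II) or (III). We use induction on the order of $\G$.

\medskip
\emph{Case 1: $\G$ is reduced.} Let $P$ be a Sylow $2$-subgroup. The $(kP,kP)$-bimodule $kP$ is a direct summand of $\cB_0(\G)$ \cite[\S6.2]{Li}. By \ref{transfer}(b) and \ref{trig}, $P$ is cyclic or a Klein four group. If $P$ is cyclic, then $\G$ has a normal $2$-complement by Burnside's theorem, so $\G=P$. Otherwise $\G$ belongs to (III).

\medskip
\emph{Case 2: $\G^0\ne1$, and $\G$ has no non-trivial commutative infinitesimal normal subgroup.} Then $\Lie(\G)$ has no non-zero abelian $\G$-stable ideal, since the restricted hull of such an ideal would define such a subgroup. Let $\fa$ be a simple $\G$-submodule of $\Lie(\G)$. It is an ideal with $[\fa,\fa]=\fa$ and trivial centre. Let $\cC$ be the kernel of the action of $\G$ on $\fa$. The restricted Lie algebra $\Lie(\G/\cC)\subseteq\Der\fa$ contains $\ad\fa$, and its nullcone has dimension at most $2$.

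We first show that $\fa\cong\fs$, by a variant of the argument behind Block's theorem \cite{Bl}. Let $\pi:\fa\to\fl$ be a simple quotient. The map
\[\fa\to\fl\otimes k[\G],\qquad y\mapsto(g\mapsto\pi(gy)),\]
is a homomorphism of Lie algebras. Its kernel is a proper $\G$-submodule, so it is injective. Let $\fr$ be the nilradical of $k[\G]$, and put $\fa_j=\fa\cap(\fl\otimes\fr^j)$.

Suppose that $\fa_1\ne0$, and choose $j$ maximal with $\fa_j\ne0$. Then $\fa_j$ embeds in $\fl\otimes\fr^j/\fr^{j+1}$, which is a direct sum of simple $\fa$-modules of dimension $\dim\fl\ge3$. So $\dim\fa_j\ge3$. For $y\in\fa_j$ we have $(\ad y)^2\fa\subseteq\fa_{2j}=0$. Hence the nullcone contains $\ad\fa_j$, which is impossible.

Thus $\fa_1=0$, and $\fa$ is a subdirect product of copies of $\fl$. It is therefore a direct sum of such copies. By \ref{lie} we have $\fl\cong\fs$. Since $\dim V_\fm\ge2$, there is only one copy.

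The restricted hull of $\fa$ in $\Lie(\G)$ maps onto $\fm$. The kernel is its centre, an abelian $\G$-stable ideal, and so is zero. The hull therefore defines a normal subgroup $\cN\cong\cM_1$ with $\cN\cap\cC=1$. Then $\cx(\cC)+2\le\cx(\cC\times\cN)\le2$, so $\cC\subseteq\G_{lr}=1$. Hence $\cM_1\subseteq\G\subseteq\cM$. Applying \ref{line} to $0\to\fs\to\fm\to W\to0$ shows that $\G/\cM_1$ is diagonalizable. So $\G$ is conjugate to some $\cM_{(n)}$.

\medskip
\emph{Case 3: $\G$ has a non-trivial commutative infinitesimal normal subgroup.} Let $\cN$ be a minimal one. It has height one. The span of the $2$-powers in $\fn=\Lie(\cN)$ is $\G$-stable. It is not all of $\fn$, because $\cN$ is not diagonalizable, and so it is zero. Thus $\cN\cong\alpha_2^{\,r}$, the $\G$-module $\fn$ is simple, and $r=\cx(\cN)\le2$. Let $\cC$ be the kernel of the action on $\fn$, and define $\cR$ by $\cR/\cN=(\G/\cN)_{lr}$.

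(a) \emph{The group $\cK=\cC\cap\cR$ equals $\cN$.} The group $\cK/\cN$ is linearly reductive and acts trivially on $H^1(\cN,k)=\fn^*$. So $H^1(\cK,S)=\fn^*\otimes S^{\cK}$ for each simple $\cK$-module $S$. This vanishes for $S\not\cong k$, so $k$ is the only simple module in $\cB_0(\cK)$. By \ref{lr} we have $\cK_{lr}=1$, and $\cK$ acts faithfully on $\cB_0(\cK)$. Hence $\cK$ is unipotent, and $\cK/\cN=1$.

(b) \emph{We have $r=1$ or $\cR=\cN$.} Suppose that $r=2$ and $\cR\ne\cN$. By (a), $\cR$ acts non-trivially on the simple $\G$-module $\fn$, so $\fn^\cR=0$. As $\cR/\cN$ is linearly reductive, $H^i(\G/\cN,\fn)=0$ for all $i$. The inflation-restriction sequence gives
\[H^1(\G,\fn)\cong H^1(\cN,\fn)^{\G}\cong\End_\G(\fn).\]
The dual of the extension corresponding to the identity is a sequence $0\to k\to Y\to\fn^*\to0$ with $Y^\cN=k$. So $k$ is the $\cC$-socle of $Y$, and $\G/\cC$ is diagonalizable by \ref{line}. This contradicts the simplicity of $\fn$.

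By (a) and (b), $\G/\cN$ embeds in $\bar\G\times\mathbb G_m$, where $\bar\G=\G/\cR$, and it maps onto $\bar\G$. The induction hypothesis applies to $\bar\G$.

If $\bar\G$ is trigonalizable, then so is $\G/\cN$. As $\cN$ acts trivially on simple modules, $\G$ is trigonalizable.

If $\bar\G$ belongs to (III), then $\G(k)$ contains a Klein four group $P$, because $\cR(k)$ has odd order. It fixes a non-zero vector of $\fn$. So $\G$ contains $\alpha_2\times P$, which has complexity $3$. This is impossible.

Finally let $\bar\G=\cM_{(n)}$. The intersection of $\G/\cN$ with $\cM_1\times\mathbb G_m$ maps onto the perfect group $\cM_1$, so its derived subgroup is $\cM_1\times1$. Hence $\G/\cN$ has a normal subgroup $\cK'/\cN\cong\cM_1$ with diagonalizable factor group, and $\fs$ extends to $\G$ through $\bar\G$. By \ref{layers}, the simple $\G$-modules have dimension $1$ or $3$, so $r=1$. Now \ref{central} gives a contradiction.
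\end{proof}

\section{Modules of domestic group schemes}\label{sec:modules}

First let $p=2$, and let $\G$ belong to (I) or (II). We fix the following notation.
\begin{itemize}
\item In class (I), $\cN=\cU$, $\mathcal S=\{k\}$ and $k'=k$.
\item In class (II), $\cN=\cM_1$, $\mathcal S=\{k,\fs\}$, $k'=\fs$ and $\fs'=k$.
\end{itemize}
The group $\cD=\G/\cN$ is diagonalizable. Let $X$ be its character group. By \ref{layers} and \ref{um}, every indecomposable projective $\G$-module has Loewy length $3$. For $S\in\mathcal S$ let $Y_S$ be the second socle of the injective hull of $S$. It is a sequence \eqref{Y} with $W=\Ext^1_\cN(S',S)$. This $\cD$-module is two-dimensional and does not depend on $S$. We write $\Phi_S$ for $\Phi_{Y_S}$.

Choose a basis $u,v$ of $W^*$ with weights $\alpha,\beta\in X$, and let $m$ be the order of $\alpha-\beta$. Let $R=k[u,v]$, with homogeneous components $R_j$ and $R_{-1}=0$. Multiplication and its transpose define Kronecker modules
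\[A(j)=(R_{j-1},R_j),\qquad B(j)=(R_j^*,R_{j-1}^*),\qquad Z(f)=\bigl((R/fR)_d,(R/fR)_{d+1}\bigr).\]
Here $j\ge0$ for $A(j)$, $j\ge1$ for $B(j)$, and $f$ is a semi-invariant form of degree $d\ge1$.

\begin{thm}\label{list}
Let $p=2$, and let $\G$ belong to \textup{(I)} or \textup{(II)}. Every non-projective indecomposable $\G$-module is isomorphic to exactly one module of the following list, where $S$ runs through $\mathcal S$.
\begin{enumerate}[(i)]
\item $\Phi_S(A(j))\otimes k_\lambda$ and $\Phi_S(B(j+1))\otimes k_\lambda$, for $j\ge0$ and $\lambda\in X$.
\item $\Phi_S(Z(u^l))\otimes k_\lambda$ and $\Phi_S(Z(v^l))\otimes k_\lambda$, for $l\ge1$ and $\lambda\in X$.
\item $\Phi_S\bigl(Z((u^m-cv^m)^l)\bigr)\otimes k_\lambda$, for $l\ge1$, $c\in k^\times$, and $\lambda$ in a set of representatives of $X/\langle\alpha-\beta\rangle$.
\end{enumerate}
All modules in the list are non-projective and indecomposable.
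\end{thm}
\begin{proof}
Let $E$ be non-projective and indecomposable. It is annihilated by the socle of $k\G$, so it has Loewy length at most $2$. Write $\soc E=\bigoplus_SS\otimes M_S$ with $\cD$-modules $M_S$. Embedding $E$ in its injective hull gives
\[\soc E\subseteq E\subseteq\bigoplus_SY_S\otimes M_S .\]
The submodule $E/\soc E$ of $\bigoplus_SS'\otimes W\otimes M_S$ is the sum of its $\cN$-isotypic components. Each of them has the form $S'\otimes M'_S$ with a $\cD$-submodule $M'_S\subseteq W\otimes M_S$. So $E=\bigoplus_S\Phi_S(M'_S,M_S)$. Hence $E=\Phi_S(M)$ for a unique $S$ and an indecomposable Kronecker module $M$. By \ref{Phi}, $M$ is unique up to isomorphism, and every indecomposable $M$ gives an indecomposable module. The latter is not projective, as its Loewy length is at most $2$.

By weight space decomposition, a pair of $\cD$-modules with a map $W^*\otimes M_0\to M_1$ is a representation of the quiver with vertex set $X\times\{0,1\}$ and arrows
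\[u:(\lambda,0)\to(\lambda+\alpha,1),\qquad v:(\lambda,0)\to(\lambda+\beta,1).\]
Its components are cycles with $2m$ vertices and alternating orientation, indexed by $X/\langle\alpha-\beta\rangle$. Their indecomposable representations are the strings and bands \cite{DR}. The map $\varphi$ is injective for all of them except the simple representations at the sources.

A string is a walk in a fixed direction around a cycle, determined by its initial vertex and its length. In the monomial bases, the twists of $A(j)$ and $B(j+1)$ are the strings of odd dimension other than the excluded ones. The twists of $Z(u^l)$ and $Z(v^l)$ are the strings of even dimension. Each string occurs once.

A band is determined by its cycle and by a Jordan block for the monodromy $(u/v)^m$. On each weight space of $Z((u^m-cv^m)^l)$ the monodromy is a Jordan block of size $l$ with eigenvalue $c$. This gives (iii). Finally, $\Phi_S$ commutes with twisting by $k_\lambda$.
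\end{proof}

\begin{rmk}
The list has $|\mathcal S|\cdot|X|/m$ one-parameter families. For $\mu_n$ acting by scalars on $\alpha_2\times\alpha_2$ this number is $n$. For $\cM_{(1)}=\cM_1$ we recover the list of \cite[Theorem 4.1]{ABDF}.
\end{rmk}

For class (III) we rely on classical results. A block of a finite group with Klein four defect group is Morita equivalent to $k(\Z/2\times\Z/2)$, $kA_4$ or $\cB_0(A_5)$ \cite{Er}. The first two groups belong to (I). The Sylow $2$-subgroups of $A_5$ intersect trivially and have normalizer $A_4$. So the non-projective indecomposable $\cB_0(A_5)$-modules are the Green correspondents of the modules listed in \ref{list} for $A_4$. In particular, all three algebras are domestic. By \ref{lr} and \ref{structure}, this completes the description of the modules in domestic principal blocks for $p=2$.

We now let $p$ be arbitrary and turn to the remaining blocks. The next example shows that their classification cannot be deduced from a Morita equivalence with the principal block, as is suggested in \cite[\S7]{Ki1}.

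\begin{example}
Let $p>2$. By \cite[\S2]{FP}, the blocks of a reduced enveloping algebra $U_\chi(\fsl)$ with $\chi\ne0$ are Morita equivalent to $k$ or $k[x]/(x^2)$. The second type occurs when $\chi$ is nilpotent. Let $\fg=\fsl\oplus kt$, with $t$ central and toral, $e^{[p]}=t$, $f^{[p]}=0$ and $h^{[p]}=h$. Then $U_0(\fg)=\prod_{i\in\mathbb F_p}U_{i\chi}(\fsl)$ for a non-zero nilpotent $\chi$. This algebra is domestic and has non-simple blocks of finite representation type.
\end{example}

\begin{prop}\label{blocks}
Suppose that $p=2$ and $\G/\G_{lr}$ belongs to one of \textup{(I)--(III)}, or that $p>2$ and $\G/\G_{lr}$ is amalgamated polyhedral. Then $k\G$ is at most domestic. Each of its blocks has radical cube zero, or else $p=2$ and the block is Morita equivalent to $\cB_0(A_5)$.
\end{prop}
\begin{proof}
Put $\cR=\G_{lr}$. The group $\G/\cR$ has a normal subgroup $\cN$ with linearly reductive factor group, namely $\cU$ in class (I), $\cM_1$ in class (II), $\G/\cR$ itself in class (III), and $SL(2)_1$ for $p>2$. Let $\cK\subseteq\G$ be the preimage of $\cN$.

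\emph{Step 1: the blocks of $k\cK$.} Let $Z$ be a simple $\cR$-module and $e\in k\cR$ its central idempotent. The stabilizer $\cH\subseteq\cK$ of $e$ contains $\cK^0\cR$. Every block of $k\cK$ is Morita equivalent to a block of some $ek\cK e=k\cH e$. Since $k\cR e=\End_k(Z)$, we have
\[k\cH e\cong\End_k(Z)\otimes C,\qquad\dim C=|\cH/\cR| .\]
Conjugation on $\End_k(Z)$ gives a homomorphism $\cH\to PGL(Z)$. Pull back $GL(Z)$ along it and divide by the graph of the action of $\cR$. The result is a central extension $\hat\cH$ of $\cH/\cR$ by $\mathbb G_m$. The functor $\Hom_\cR(Z,-)$ identifies the $C$-modules with the $\hat\cH$-modules on which $\mathbb G_m$ acts by a fixed generator of its character group. If $C$ has a one-dimensional module, then tensoring with its dual shows that $C$ is Morita equivalent to $k(\cH/\cR)$.

\emph{Class (I).} For simple $C$-modules $E,E'$, the unipotent group $\cH/\cR$ has a non-zero fixed vector in $\Hom_k(E,E')$. So $C$ has only one simple module, and $\dim C\le4$. Hence $C$ is $\End_k(k^2)$ or is Morita equivalent to the group algebra of a subgroup of $\cU$.

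\emph{Class (II).} Here $\cH/\cR=\cM_1$ and $\dim C=32$. A simple $C$-module of dimension $d$ gives a homomorphism $\cM_1\to PGL(d)$. The case $d=2$ is impossible, because $\Lie(PGL(2))$ is solvable. If $d=3$, the homomorphism lifts to $SL(3)$, since $SL(3)\to PGL(3)$ is \'etale. The lift differs from the given representation of $\hat\cH$ by a one-dimensional $C$-module. So either $C$ is Morita equivalent to $k\cM_1$, or all its simple modules have dimension at least $4$. In the second case its basic algebra has dimension at most $2$.

\emph{Class (III).} Here $C$ is a twisted group algebra of the finite group $\cH/\cR$. It is a sum of blocks of a central extension of this group by a cyclic group of odd order. The defect groups are subgroups of a Klein four group. So the blocks are Morita equivalent to $k$, $k[x]/(x^2)$, or one of the three algebras above.

\emph{The case $p>2$.} Here $\cH/\cR=SL(2)_1$, so $\hat\cH=\hat\cH_1\mathbb G_m$. The central extension $\Lie(\hat\cH)$ of $\fsl$ splits as an ordinary Lie algebra, because $H^2(\fsl,k)=0$. Hence $C$ is Morita equivalent to some $U_\chi(\fsl)$. Its blocks are Morita equivalent to $k$, to $k[x]/(x^2)$, or to the trivial extension of the Kronecker algebra \cite[\S2]{FP}.

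In class (III) we have $\cK=\G$, and the proof is complete. In the other cases we have shown that $k\cK$ is at most domestic and has radical cube zero.

\emph{Step 2: passage to $\G$.} As $\G/\cK$ is linearly reductive, every $E\in\Mod k\G$ is a direct summand of $E\otimes k(\G/\cK)\cong k\G\otimes_{k\cK}E$. By \ref{transfer}(b), $k\G$ is at most domestic.

Let $\G'=\G^0\cK$. The character group $\Gamma$ of the diagonalizable group $\G'/\cK$ acts on $k\G'$ by algebra automorphisms. The extension $k\cK\subseteq k\G'$ is free and Hopf-Galois. So the skew group algebra $k\G'*\Gamma$ is isomorphic to $\End_{k\cK}(k\G')$ \cite[8.3.3]{Mo}, and therefore has radical cube zero. The $\Gamma$-stable ideal $\rad k\G'$ generates a nilpotent ideal of $k\G'*\Gamma$. Hence $(\rad k\G')^3=0$.

Finally, $k\G$ is a crossed product of $k\G'$ with a finite group of order prime to $p$. So $\rad k\G=(\rad k\G')k\G=k\G(\rad k\G')$, and its cube is zero.
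\end{proof}

Recall that the separated quiver of an algebra has two vertices $i,i'$ for each vertex $i$ of its quiver, and an arrow $i\to j'$ for each arrow $i\to j$.

\begin{thm}\label{main}
Let $\G$ be a finite group scheme over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}[(a)]
\item $\G$ is domestic if and only if $\cB_0(\G)$ is domestic. For $p=2$ this holds if and only if $\G/\G_{lr}$ belongs to one of the classes \textup{(I)--(III)}.
\item Let $\G$ be domestic, and let $\cB$ be a block of $k\G$ with radical $J$. Then one of the following holds.
\begin{itemize}
\item $p=2$ and $\cB$ is Morita equivalent to $\cB_0(A_5)$. Its non-projective indecomposable modules correspond bijectively to those listed in \ref{list} for $A_4$.
\item $J^3=0$, and the separated quiver of $\cB$ is a disjoint union of Dynkin and Euclidean diagrams. An indecomposable $\cB$-module is projective or is annihilated by $J^2$. The assignment $E\mapsto(E/JE,JE)$ gives a bijection from the indecomposable $\cB/J^2$-modules to the indecomposable representations of the separated quiver other than the simple ones at the vertices $i'$.
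\end{itemize}
\end{enumerate}
\end{thm}
\begin{proof}
(a) If $\cB_0(\G)$ is representation-finite, then so is $k\G$ \cite[\S3]{FV}. Hence a domestic $\G$ has a domestic principal block.

Let $\cB_0(\G)$ be domestic. For $p>2$, the group $\G/\G_{lr}$ is amalgamated polyhedral \cite[4.3.2]{Fa12}. For $p=2$, we apply \ref{lr} and \ref{structure}. A trigonalizable group with $k\cU$ generated by one element has a Nakayama group algebra by \ref{layers}, and so is representation-finite. Thus $\G/\G_{lr}$ belongs to one of (I)--(III).

Conversely, let $\G/\G_{lr}$ be one of these groups. Then $k\G$ is at most domestic by \ref{blocks}. Since $\cx(\G/\G_{lr})\ge2$, the block $\cB_0(\G)\cong\cB_0(\G/\G_{lr})$ is representation-infinite. So $\G$ is domestic.

(b) By (a) we may apply \ref{blocks}. The block $\cB_0(A_5)$ was treated above, so let $J^3=0$. As $\cB$ is self-injective, its socle annihilates every non-projective indecomposable module, and this socle contains $J^2$. The bijection is the standard one for algebras with radical square zero \cite[X.2]{ARS}. Since $\cB/J^2$ is not wild, its separated quiver has only Dynkin and Euclidean components. Their indecomposable representations are listed in \cite{DR}.
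\end{proof}

\end{document}
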